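\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{define}{Definition}[section]

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}

\begin{document}
\title[Sharp non-uniqueness for stochastic transport-diffusion]{The sharp range of non-uniqueness in law for the\\ stochastic transport-diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the transport-diffusion equation on $\T^d$, $d\ge2$, with additive, linear multiplicative, or transport noise. We find all exponents, endpoints included, for which solutions in $C_tL^p_x$ are unique for every divergence-free drift in $C_t(L^q_x\cap W^{1,\tilde p}_x)$, $q\ge p'$. Uniqueness fails exactly when $\max\{q,2\tilde p\}<\min\{d,2p'\}$, or when $p'=q=d\geq3$ and $\tilde p\le d/2$. In these cases one deterministic, time-independent drift gives infinitely many global, probabilistically strong solutions with distinct laws from every initial datum. In particular, non-uniqueness reaches the DiPerna--Lions line $1/p+1/\tilde p=1$, and it occurs for drifts for which the equation without diffusion is well posed. The range is new even in the absence of noise. The proof does not use convex integration.
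\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation from physics and mathematics}

A dye in an incompressible fluid is carried by the velocity field $u$ and spread by molecular diffusion. Its density $\rho$ solves
\begin{equation}\label{AD}
\partial_t\rho+\dv(u\rho)=\Delta\rho,\qquad \nabla\cdot u=0 .
\end{equation}
Velocity fields in fluid dynamics are often known only to have one derivative in a Lebesgue space. It is therefore important to know how much integrability of $u$, $\nabla u$ and $\rho$ is needed for the initial datum to determine the solution. Diffusion is expected to help, and so is transport noise, by the work of Flandoli, Gubinelli, and Priola \cite{FGP10}. In this paper we give the exact answer for \eqref{AD} and for three of its stochastic perturbations.

\subsection{Previous works}

We work on $\T^d=\R^d/\mathbb Z^d$ and write $p'=p/(p-1)$. Let $\rho\in L^\infty_tL^p_x$ and $u\in L^\infty_tW^{1,\tilde p}_x$. Without diffusion, DiPerna and Lions \cite{DL89} proved uniqueness when $\frac1p+\frac1{\tilde p}\le1$, and their argument also applies to \eqref{AD}. Modena and Sz\'ekelyhidi \cite{MS18} obtained counterexamples by convex integration. Modena and Sattig \cite{MS20} extended them, and for \eqref{AD} they constructed non-unique solutions in $C_tL^p_x$ with $u\in C_t(L^{p'}_x\cap W^{1,\tilde p}_x)$ when
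\begin{equation}\label{old}
\frac1p+\frac1{\tilde p}>1+\frac1d\qquad\text{and}\qquad p'<d .
\end{equation}
The problem without diffusion has recently been settled. Bru\`e, Colombo, and Kumar \cite{BCK24} proved non-uniqueness when $\frac1{\tilde p}+\frac{d-1}{dp}>1$. Colombo and Sorella \cite{CS26} and Huysmans \cite{H26} proved uniqueness of signed solutions when
\begin{equation}\label{inviscid}
\frac1{\tilde p}+\frac{d-1}{dp}\le1,\qquad(\tilde p,p)\ne(d,1),
\end{equation}
following the result of \cite{BCD21} on non-negative solutions. For \eqref{AD} we refer to the survey \cite{BCC24}, where uniqueness is shown for $u\in L^2_tL^q_x$ with $\frac1p+\frac1q\le\frac12$. Counterexamples near the threshold $u\in L^2_tL_x^\infty$ are given in \cite{MS24,CL26}.

In the stochastic case, Beck, Flandoli, Gubinelli, and Maurelli \cite{BFGM19} proved path-by-path uniqueness with transport noise under the Ladyzhenskaya--Prodi--Serrin condition. Koley and Yamazaki \cite{KY22} proved non-uniqueness in law for \eqref{AD} with additive, multiplicative, and transport noise under \eqref{old}. For additive and transport noise their drift is random. Modena and Schenke \cite{MS23} obtained a deterministic, time-dependent drift for transport noise, with or without diffusion, when $\frac1p+\frac1{\tilde p}>1+\frac1d$ and $1<\tilde p<\frac d2$. Their solutions exist only up to a stopping time, and the condition $u\in L^{p'}_x$ is replaced by $u\rho\in L^1_x$.

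For the underlying stochastic differential equation, Zhao \cite[Theorem 5.1]{Z19} found divergence-free drifts in $L^q$, with $q<d$ close to $d$, having two weak solutions from the origin; see also \cite{RZZ25}. L\"u and R\"ockner \cite{LR25} proved non-uniqueness in law for drifts in $C_tL^q_x$, $q<d$. Zhao's example is the starting point of our first construction.

Our contributions are the following.
\begin{itemize}
\item[(a)] We replace \eqref{old} by the optimal range. The term $\frac1d$ disappears, and the endpoint $p'=d$ belongs to the range of non-uniqueness.
\item[(b)] For each of the three noises, the drift is deterministic and independent of time, the solutions are global, and the initial datum is arbitrary.
\item[(c)] For all remaining exponents we prove pathwise uniqueness, even for random, time-dependent drifts.
\end{itemize}

\section{Statement of main results}

We consider
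\begin{equation}\label{SPDE}
d\rho+(\dv(u\rho)-\Delta\rho)\,dt=G(\rho)\,dB,\qquad\nabla\cdot u=0,\qquad\rho(0)=\rho^{\rm in},
\end{equation}
with the three noises of \cite{KY22}:
\begin{enumerate}
\item additive noise, $G(\rho)dB=dB$, where $B=\sum_if_i\beta_i$, the $\beta_i$ are independent real Brownian motions, and $\sum_i\|f_i\|_{L^\infty}^2<\infty$;
\item linear multiplicative It\^o noise, $G(\rho)dB=\rho\,dB$, where $B$ is a real Brownian motion;
\item Stratonovich transport noise, $G(\rho)dB=-\nabla\rho\circ dB$, where $B$ is a standard Brownian motion in $\R^d$.
\end{enumerate}
By Sobolev embedding, the trace condition of \cite{KY22} implies the summability in (1).

\begin{define}
A \emph{solution} on $[0,T]$ is an adapted process $\rho$ with paths in $C([0,T];L^p(\T^d))$ such that, for every $\varphi\in C^\infty(\T^d)$, almost surely and for all $t\le T$,
\begin{equation}\label{weak}
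\langle\rho(t),\varphi\rangle=\langle\rho^{\rm in},\varphi\rangle+\int_0^t\langle\rho,u\cdot\nabla\varphi+\Delta\varphi\rangle\,ds+N_t .
\end{equation}
In the three cases, $N_t$ is respectively
\[
\langle B(t),\varphi\rangle,\qquad\int_0^t\langle\rho,\varphi\rangle\,dB,\qquad\int_0^t\langle\rho,\nabla\varphi\rangle\cdot dB+\frac12\int_0^t\langle\rho,\Delta\varphi\rangle\,ds .
\]
The solution is \emph{probabilistically strong} if it is adapted to the completed filtration of $B$.
\end{define}

Throughout the paper,
\[
d\ge2,\qquad1<p<\infty,\qquad p'\le q<\infty,\qquad1\le\tilde p<\infty .
\]
The relevant conditions are
\begin{gather}
\max\{q,2\tilde p\}<\min\{d,2p'\},\tag{A}\label{A}\\
p'=q=d\ge3\quad\text{and}\quad\tilde p\le d/2.\tag{B}\label{B}
\end{gather}

\begin{theorem}\label{T1}
{\rm(Non-uniqueness)} Assume \eqref{A} or \eqref{B}. There is a deterministic, time-independent, divergence-free $u\in L^q(\T^d)\cap W^{1,\tilde p}(\T^d)$, smooth outside a compact null set, with the following property. For each of the noises {\rm(1)--(3)} and each $\rho^{\rm in}\in L^p(\T^d)$, equation \eqref{SPDE} has probabilistically strong solutions $\rho^c$, $c\in\R$, on $[0,\infty)$ such that
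\[
\E\sup_{t\le T}\|\rho^c(t)\|_{L^p}^j<\infty\qquad\text{for all }T,j\in[1,\infty).
\]
For every $T>0$, the laws of these solutions on $C([0,T];L^p(\T^d))$ are pairwise distinct.
\end{theorem}

\begin{theorem}\label{T2}
{\rm(Uniqueness)} Assume that both \eqref{A} and \eqref{B} fail. Let $u$ be an adapted divergence-free field with paths in $C([0,T];L^q\cap W^{1,\tilde p})$. Then, for each of the noises {\rm(1)--(3)}, two solutions of \eqref{SPDE} with the same $u$, $B$ and $\rho^{\rm in}$ coincide almost surely.
\end{theorem}

Taking $q=p'$ gives the complete answer in the class of \cite{MS20,KY22}.

\begin{corollary}\label{C1}
For each of the three noises, uniqueness in $C_tL^p_x$ fails for some divergence-free $u\in C_t(L^{p'}_x\cap W^{1,\tilde p}_x)$ if and only if $d\ge3$, $\frac1p+\frac1{\tilde p}>1$, and
\[
\text{either}\quad p'<d,\ \ \tilde p<\frac d2,\qquad\text{or}\quad p'=d,\ \ \tilde p\le\frac d2 .
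\]
\end{corollary}

\begin{corollary}\label{C2}
{\rm(Deterministic force)} Let $\rho^{\rm in}\in L^p$ and $f\in L^1(0,T;L^p)$; the case $f=0$ is allowed. Under \eqref{A} or \eqref{B}, and with $u$ from Theorem \ref{T1}, the problem
\[
\partial_t\rho+\dv(u\rho)=\Delta\rho+f,\qquad\rho(0)=\rho^{\rm in},
\]
has infinitely many weak solutions in $C([0,T];L^p)$. For all other exponents it has at most one, for every divergence-free $u\in C([0,T];L^q\cap W^{1,\tilde p})$.
\end{corollary}

\begin{remark}
The range \eqref{A} overlaps with \eqref{inviscid}, so \emph{diffusion can destroy uniqueness}. For example, let $d=p=3$. Then \eqref{old} holds for no $\tilde p\geq1$, while Corollary \ref{C1} gives non-uniqueness for all $\tilde p<\frac32$. If $\frac97\le\tilde p<\frac32$, the equation with the same drift and no diffusion has unique solutions in $L^\infty_tL^3_x$, by \cite{CS26,H26}.
\end{remark}

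\begin{remark}
Suppose that, as in \cite{MS23}, we require only $u\rho\in L^\infty_tL^1_x$ in place of $u\in L^{p'}$. Then uniqueness fails globally in time whenever $\tilde p<\min\{p',\frac d2\}$. Indeed, choose $p_1\ge p$ with $\tilde p<p_1'<d$, and apply Theorem \ref{T1} to $(p_1,p_1',\tilde p)$ with $\rho^{\rm in}=0$. This contains the range of \cite{MS23} for $W^{1,\tilde p}$ drifts with diffusion. We make no claim about the equation without diffusion, or about non-negative solutions.
\end{remark}

\begin{remark}\label{idea}
We describe the idea informally. In Zhao's example \cite{Z19}, two opposite jets leave a singular point, and a Brownian particle started there may follow either one. We emit positive mass into one jet and negative mass into the other, at the same constant rate. The two sources cancel in the sense of distributions, but the resulting density is not zero.

To vary the exponents, we let the jets emanate from a Cantor set of codimension $m\in(2,d)$. (Cantor sets were used for flows without diffusion in \cite{K24}.) At distance $D$ from this set, the drift has size slightly above $D^{-1}$, and diffusion spreads the density to a size of about $D^{2-m}$. This leads to the conditions $\max\{q,2\tilde p\}<m<2p'$, which give \eqref{A}. The jets outrun a Brownian path at small scales, so the drift does not need to depend on $B$.

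Under \eqref{B} the drift is small at small scales and cannot outrun the noise. We use instead a strain that amplifies a dipole by a power of a logarithm. This is in the spirit of the pathological elliptic solutions of \cite{S64,JMV09}. Here the amplification is random and has to be averaged.
\end{remark}

Section \ref{S3} collects the preliminaries. Theorem \ref{T1} is proved in Section \ref{S4}, and Theorem \ref{T2}, which uses classical tools, in Section \ref{S5}. An existence lemma and Corollary \ref{C2} are proved in Appendix A.

\section{Preliminaries}\label{S3}

\subsection{Notations and assumptions}

We write $X\lesssim Y$ if $X\le CY$, and $X\approx Y$ if also $Y\lesssim X$. Constants never depend on the approximation index $n$, and their dependence on a moment exponent $j$ or a time horizon $T$ is displayed. Suprema in time are essential suprema. We write $\|\cdot\|_r$ for the norm of $L^r(\T^d)$, and $g_a(x)=(4\pi a)^{-d/2}e^{-|x|^2/4a}$.

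Points are written $x=(y,z)\in\R^{d-1}\times\R$. For a map $A$ with values in $\R^{d-1}$, the field
\[
\rot A=(-\partial_zA,\ \dv_yA)
\]
is divergence-free. Fields supported in $[-\frac14,\frac14]^d$ are extended periodically.

We set $(b,\nu)=(B,\frac32)$ for transport noise and $(b,\nu)=(0,1)$ otherwise. The operator $\mathcal T_t$ translates functions and measures by $-b(t)$, so that $\mathcal T_t\varphi(x)=\varphi(x+b(t))$. Except in Section \ref{S5}, the filtration is the completed filtration of $B$.

\subsection{The pathwise equation}

All three problems reduce to
\begin{equation}\label{P}
\partial_t\theta+\dv(v\theta)=\Delta\theta,\qquad v(t)=\mathcal T_tu(t).
\end{equation}
For noise (1), the difference of two solutions solves \eqref{P}. For noise (2), It\^o's product rule shows that an adapted $\rho$ is a solution if and only if $\theta=e^{-B(t)+t/2}\rho$ solves \eqref{P}. For noise (3) the same holds with $\theta(t)=\mathcal T_t\rho(t)$. Indeed, in Fourier modes \eqref{weak} reads
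\[
d\hat\rho=(-2\pi ik\cdot\widehat{u\rho}-6\pi^2|k|^2\hat\rho)\,dt-2\pi i\hat\rho\,k\cdot dB .
\]
By the product rule, this is equivalent to $\partial_t\hat\theta=-2\pi ik\cdot\widehat{v\theta}-4\pi^2|k|^2\hat\theta$ for $\hat\theta=e^{2\pi ik\cdot B}\hat\rho$.

For $F\in L^\infty_tL^1_x$ put
\[
\mathcal DF(t)=\int_0^t\dv e^{(t-s)\Delta}F(s)\,ds .
\]
Since $\|\nabla e^{t\Delta}\|_{L^1\to L^1}\lesssim t^{-1/2}$, we have $\mathcal DF\in C_tL^1_x$. A weak solution of \eqref{P} with $v\theta\in L^\infty_tL^1_x$ satisfies $\theta=e^{t\Delta}\theta^{\rm in}-\mathcal D(v\theta)$.

Let $u_n$ be smooth, divergence-free, deterministic and independent of time. Let $P^n_{t,\tau}$ be the solution operator of \eqref{P} with drift $v_n(t)=\mathcal T_tu_n$. It depends only on the path of $b$ up to time $t$. We use three standard facts. First, $P^n_{t,\tau}$ is a contraction on every $L^r(\T^d)$. Second, Nash's estimate \cite{N58} holds with a constant that does not depend on the divergence-free drift:
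\begin{equation}\label{Nash}
\|P^n_{\tau+a,\tau}\delta_x\|_\infty\le C_d\,a^{-d/2},\qquad0<a\le1 .
\end{equation}
Third, let $W$ be a standard Brownian motion in $\R^d$ independent of $B$, and let
\begin{equation}\label{SDE}
X(t)=x+\int_0^tu_n(X)\,ds+w(t),\qquad w(t)=b(\tau+t)-b(\tau)+\sqrt2\,W(t).
\end{equation}
Then, for every finite measure $\pi$ and bounded $\varphi$,
\begin{equation}\label{rep}
\langle P^n_{\tau+a,\tau}\mathcal T_\tau\pi,\mathcal T_{\tau+a}\varphi\rangle=\int\E^W\varphi(X(a))\,\pi(dx).
\end{equation}
The process $w$ has the law of $\sqrt{2\nu}\,W$.

\subsection{Compactness}

A sequence $(\theta_n)$ of progressively measurable processes is \emph{admissible} if there is $r>p$ with the following property. For all $T,j\in[1,\infty)$ and $\delta>0$ one can write $\theta_n=\theta_n'+\theta_n''$ with
\[
\sup_n\E\sup_{t\le T}\|\theta_n'(t)\|_p^j\le\delta,\qquad\sup_n\E\sup_{t\le T}\|\theta_n''(t)\|_r^j<\infty .
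\]
In the next two lemmas, $u_n$ is as above and $u_n\to u$ in $L^{p'}$. The forcing $Y$ is either $0$ or, when $b=0$, the additive noise $B$ or $\int_0^tf\,ds$ with $f\in L^1(0,\infty;L^p)$.

\begin{lemma}\label{compact}
Let $(\theta_n)$ be admissible. Suppose that, for all smooth $\varphi$,
\begin{equation}\label{approx}
\Big|\langle\theta_n(t)-\theta^{\rm in}-Y(t),\varphi\rangle-\int_0^t\langle\theta_n,v_n\cdot\nabla\varphi+\Delta\varphi\rangle\,ds\Big|\le\delta_nt\|\nabla\varphi\|_\infty ,
\end{equation}
where $\theta^{\rm in}\in L^p$ and $\delta_n\to0$ are deterministic. Then a subsequence converges weakly in $L^2(\Omega\times(0,T);L^p)$, for every $T$, to an adapted weak solution of
\begin{equation}\label{forced}
d\theta+(\dv(v\theta)-\Delta\theta)\,dt=dY,\qquad\theta(0)=\theta^{\rm in}.
\end{equation}
It belongs to $L^j(\Omega;C([0,T];L^p))$ for all $j,T<\infty$.
\end{lemma}

\begin{proof}
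Reflexivity and a diagonal argument give a progressively measurable weak limit $\theta$. We have $(|\theta_n|-\Lambda)_+\le|\theta_n'|+\Lambda^{1-r/p}|\theta_n''|^{r/p}$ for $\Lambda>0$. Hence the following bounds hold for $\theta_n$, uniformly in $n$:
\begin{equation}\label{UI}
\E\sup_{t\le T}\|\theta(t)\|_p^j<\infty,\qquad\lim_{\Lambda\to\infty}\E\sup_{t\le T}\|(|\theta(t)|-\Lambda)_+\|_p=0 .
\end{equation}
The functionals in \eqref{UI} are convex and lower semicontinuous, so \eqref{UI} holds for $\theta$.

Since $v_n\to v$ in $L^{p'}$ uniformly in $(\omega,t)$, we may pass to the limit in \eqref{approx}. For almost every $(\omega,t)$ this gives
\[
\theta(t)=e^{t\Delta}\theta^{\rm in}-\mathcal D(v\theta)(t)+\int_0^te^{(t-s)\Delta}\,dY(s).
\]
The right side is adapted and continuous in $L^1$, and we take it as our version of $\theta$. By Fatou's lemma, \eqref{UI} then controls all times. The truncation of $\theta$ at height $\Lambda$ is continuous in $L^p$. By \eqref{UI} and monotonicity in $\Lambda$, it converges to $\theta$ in $L^p$, uniformly on $[0,T]$, almost surely. Thus $\theta$ is continuous in $L^p$.
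\end{proof}

\begin{lemma}\label{exist}
For every $\theta^{\rm in}\in L^p$, equation \eqref{forced} has an adapted solution that belongs to $L^j(\Omega;C([0,T];L^p))$ for all $j,T<\infty$. It is deterministic if $b=0$ and $Y$ is deterministic.
\end{lemma}

\section{Proof of Theorem \ref{T1}}\label{S4}

The theorem follows from the next proposition.

\begin{proposition}\label{key}
Assume \eqref{A} or \eqref{B}. There are smooth, deterministic, time-independent, divergence-free fields $u_n$ converging in $L^q\cap W^{1,\tilde p}$ to a field $u$ that is smooth outside a compact null set, such that the following holds for either choice of $(b,\nu)$. There are deterministic signed measures $\pi_n$ on $\T^d$, a bounded function $\varphi_0$, and $t_0>0$ such that:
\begin{enumerate}
\item[(i)] $|\langle\pi_n,\varphi\rangle|\le\delta_n\|\nabla\varphi\|_\infty$ for all smooth $\varphi$, where $\delta_n\to0$;
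\item[(ii)] the sequence
\begin{equation}\label{thetan}
\theta_n(t)=\int_0^tP^n_{t,\tau}\mathcal T_\tau\pi_n\,d\tau
\end{equation}
is admissible;
\item[(iii)] $\inf_n\int_0^t\E\langle\theta_n(s),\mathcal T_s\varphi_0\rangle\,ds>0$ for every $t\in(0,t_0]$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T1} assuming Proposition \ref{key}]
The process $\theta_n$ solves the equation with drift $v_n$, source $\mathcal T_t\pi_n$, and zero datum. By (i) it satisfies \eqref{approx} with $\theta^{\rm in}=0$ and $Y=0$. Lemma \ref{compact} gives a solution $\theta^*$ of \eqref{P} with zero datum, which is deterministic if $b=0$. By (iii) and weak convergence,
\begin{equation}\label{nontriv}
\int_0^t\E\langle\theta^*(s),\mathcal T_s\varphi_0\rangle\,ds>0,\qquad0<t\le t_0 .
\end{equation}
Let $\theta^0$ be given by Lemma \ref{exist} with datum $\rho^{\rm in}$, where $Y=B$ for additive noise and $Y=0$ otherwise. For the noises (1), (2), (3) respectively, define $\rho^c(t)$ as
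\[
(\theta^0+c\theta^*)(t),\qquad e^{B(t)-t/2}(\theta^0+c\theta^*)(t),\qquad\mathcal T_t^{-1}(\theta^0+c\theta^*)(t).
\]
These are probabilistically strong solutions with all moments finite. By \eqref{nontriv}, the map $c\mapsto\E\int_0^t\langle\rho^c,\varphi_0\rangle\,ds$ is strictly increasing for each $t\in(0,t_0]$. Hence their laws on any interval $[0,T]$ are distinct.
\end{proof}

\subsection{Proof of Proposition \ref{key} under \eqref{A}}

Choose $m$ with $\max\{q,2\tilde p\}<m<\min\{d,2p'\}$. Then $2<m<d$. Choose $\gamma>1$ so close to $1$ that, with $\alpha=\frac1{1+\gamma}<\frac12$,
\begin{equation}\label{param}
\gamma<m-1,\qquad\gamma q<m,\qquad(1+\gamma)\tilde p<m,\qquad\kappa:=\frac d2-\alpha(d-m)<p'.
\end{equation}
This is possible because $\kappa\to m/2$ as $\gamma\to1$. Fix $r>p$ with $\kappa<r'$.

\subsubsection{The drift}

Let $\K_1\subset[-\frac18,\frac18]$ be the two-piece self-similar Cantor set with ratio $2^{-(d-1)/(d-m)}<\frac12$. Let $\K=\K_1^{d-1}\times\{0\}$, let $\mu$ be its natural probability measure, and let $D(x)=\operatorname{dist}(x,\K)$. For $0<R\le1$,
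\begin{equation}\label{Ahlfors}
\mu(B_R(x))\lesssim R^{d-m}\quad(x\in\R^d),\qquad\mu(B_R(\zeta))\gtrsim R^{d-m}\quad(\zeta\in\K).
\end{equation}
Consequently $|\{D<R\}|\lesssim R^m$, and $D^{-\beta}$ is locally integrable for $\beta<m$.

Take a radial $\phi\in C_c^\infty(\R^{d-1})$ with $\phi\ge0$, supported in $|\eta|\le1$ and equal to $1$ for $|\eta|\le\frac12$. For $z>0$ define
\[
F(y,z)=z^{1-d}\,y\,\psi(y/z),\qquad\psi(\eta)=\int_0^1\phi(t\eta)\,t^{d-2}\,dt .
\]
Since $(d-1)\psi+\eta\cdot\nabla\psi=\phi$, we have
\begin{equation}\label{jet}
\rot F=z^{1-d}\phi(y/z)\,(y/z,\,1).
\end{equation}
The map $F$ is homogeneous of degree $2-d$, and it is a constant multiple of $y|y|^{1-d}$ for $|y|\ge z$. Hence $|\nabla^iF(x)|\lesssim_i|x|^{2-d-i}$ on $\{z>0\}$.

We superpose the jets \eqref{jet}, placing their vertices below $\K$:
\[
A(x)=\int_0^1\int_\K F(x-\zeta+se_d)\,\mu(d\zeta)\,s^{m-2-\gamma}\,ds,\qquad U=(U_y,U_z)=\rot A .
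\]

\begin{lemma}\label{upward}
On $\{z>0\}$ we have $|\nabla^iA|\lesssim_iD^{1-\gamma-i}$ and $|U_y|\le U_z$. Where also $D\le\frac18$, we have $U_z\approx D^{-\gamma}$.
\end{lemma}

\begin{proof}
For $z>0$ we have $|x-\zeta+se_d|\approx|x-\zeta|+s$. Since $d-2>d-m$, a dyadic decomposition and \eqref{Ahlfors} give
\[
\int_\K(|x-\zeta|+s)^{2-d-i}\,\mu(d\zeta)\lesssim_i(D+s)^{2-m-i}.
\]
Since $1<\gamma<m-1$,
\[
\int_0^\infty(D+s)^{2-m-i}s^{m-2-\gamma}\,ds\lesssim_iD^{1-\gamma-i}.
\]
This proves the first bound, and with it $U_z\lesssim D^{-\gamma}$. The inequality $|U_y|\le U_z$ holds for each jet \eqref{jet}, and so for their superposition.

For the lower bound, let $\zeta_0\in\K$ be a point nearest to $x$. The integrand defining $U_z$ is non-negative, so we may restrict it to $4D\le s\le8D$ and $|\zeta-\zeta_0|\le D$. There $\phi=1$ and $z+s\le9D$. Thus $U_z\gtrsim D^{1-d}D^{d-m}D^{m-1-\gamma}=D^{-\gamma}$.
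\end{proof}

Let $\tilde D\approx D$ be a regularized distance \cite[Chapter VI, Theorem 2]{St70}: it is smooth off $\K$, and $|\nabla^i\tilde D|\lesssim_iD^{1-i}$. Multiplying a cut-off function of $z/\tilde D$ by a fixed cut-off function, we obtain $\chi\in C^\infty(\R^d\setminus\K)$ such that $|\nabla^i\chi|\lesssim_iD^{-i}$,
\[
\chi=1\ \text{ on }\ \mathcal O:=\{z>D/4,\ D<\tfrac1{16}\},\qquad\chi=0\ \text{ outside }\ \{z\ge c_0D,\ D\le\tfrac18\},
\]
for some $c_0>0$. Let $\tilde A$ be the extension of $\chi A$ that is odd in $z$. It is smooth off $\K$. Put $u=\rot\tilde A$. Then $u=U$ on $\mathcal O$, and $u$ commutes with the reflection $z\mapsto-z$.

For $n\ge128$ put $s_n=1/n$ and $u_n=\rot(\chi_1(\tilde D/s_n)\tilde A)$. Here $\chi_1$ is a fixed smooth function that vanishes near $0$ and is such that $\chi_1(\tilde D/s_n)=1$ where $D\ge s_n/4$. The fields $u_n$ are smooth, divergence-free, supported in $[-\frac14,\frac14]^d$, and equal to $u$ on $\{D>s_n/4\}$. Moreover,
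\[
|u_n|\lesssim D^{-\gamma},\qquad|\nabla u_n|\lesssim D^{-1-\gamma}.
\]
By \eqref{param} and dominated convergence, $u_n\to u$ in $L^q\cap W^{1,\tilde p}$.

\subsubsection{Trajectories}

\begin{lemma}\label{traj}
There are $\delta,\bar a\in(0,1)$ and $C_0$, independent of $n$, with the following property. Let $\zeta\in\K$ and $0<a\le\bar a$, and let $w$ be continuous with $|w(t)|\le\delta t^\alpha$ on $[0,a]$. Then the solutions of
\[
X^\pm(t)=\zeta\pm s_ne_d+\int_0^tu_n(X^\pm)\,ds+w(t)
\]
satisfy $0<\pm X^\pm_d(a)<\frac12$ and $|X^\pm(a)-X^\pm(0)|\le C_0a^\alpha$.
\end{lemma}

\begin{proof}
By reflection it suffices to treat $X=X^+$. Put $Z=X-w$ and $h=Z_d$. The conditions
\begin{equation}\label{boot}
X\in\mathcal O,\qquad D(X)>s_n/2,\qquad|w|<h/4
\end{equation}
hold at $t=0$. Let $t^*\le a$ be maximal such that they hold on $[0,t^*)$.

On this interval $Z'=U(X)$. By Lemma \ref{upward}, $h$ increases from $s_n$, and
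\[
|Z-Z(0)|\le\sqrt2\,(h-s_n),\qquad|Z-\zeta|\le\sqrt2\,h .
\]
It follows that $\frac34h\le X_d\le D(X)\le2h$, and hence $h'\approx h^{-\gamma}$. Integrating gives $c_1t\le h^{1+\gamma}-s_n^{1+\gamma}\le C_1t$, with $c_1,C_1$ independent of $n$, $\delta$ and $\bar a$. Therefore
\[
(c_1t)^\alpha\le h(t)\le s_n+(C_1t)^\alpha .
\]
Choose $\delta\le c_1^\alpha/8$, and $\bar a$ with $(C_1\bar a)^\alpha\le\frac1{128}$. On $[0,t^*]$ we then have
\[
|w|\le h/8,\qquad X_d\ge\tfrac38D(X),\qquad\tfrac34s_n\le D(X)\le\tfrac1{32}.
\]
So \eqref{boot} holds at $t^*$, which forces $t^*=a$. Finally, $|X(a)-X(0)|\le\sqrt2(C_1a)^\alpha+\delta a^\alpha$.
\end{proof}

\subsubsection{Estimates on $\theta_n$}

Let $\mu_n^\pm$ be the translate of $\mu$ by $\pm s_ne_d$, and put $\pi_n=\mu_n^+-\mu_n^-$. Then (i) holds with $\delta_n=2s_n$.

To prove (ii), fix $T$ and $\beta\in(\alpha,\frac12)$, and define
\[
a_b=\min\Big\{\bar a,\ \Big(\frac{\delta}{2(1+[b]_{C^\beta([0,T])})}\Big)^{1/(\beta-\alpha)}\Big\}.
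\]
The random variable $1/a_b$ has moments of all orders. Let $a\le a_b$ and $\tau+a\le T$. Then $|b(\tau+t)-b(\tau)|\le\frac\delta2t^\alpha$ on $[0,a]$. Given $b$, the path $w$ of \eqref{SDE} therefore satisfies the hypothesis of Lemma \ref{traj}, except on an event of probability at most
\begin{equation}\label{bad}
\mathbb P\big(\sqrt2\,[W]_{C^\beta([0,1])}>\tfrac\delta2a^{\alpha-\beta}\big)\lesssim_ja^j\qquad\text{for every }j .
\end{equation}

Let $k(\zeta,\cdot)$ be the density on $\T^d$ of $X^\pm(a)$ given $b$. By \eqref{rep}, $P^n_{\tau+a,\tau}\mathcal T_\tau\mu_n^\pm$ is a translate of $\int k(\zeta,\cdot)\,\mu(d\zeta)$. Write this integral as $k_1+k_2$, where $k_1(x)$ is the contribution of those $\zeta$ for which $\zeta\pm s_ne_d$ lies within distance $C_0a^\alpha$ of $x$. By \eqref{Nash} and \eqref{Ahlfors},
\[
\|k_1\|_\infty\lesssim a^{-d/2}a^{\alpha(d-m)}=a^{-\kappa},\qquad\|k_1\|_1\le1 .
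\]
By \eqref{Nash}, Lemma \ref{traj} and \eqref{bad},
\[
\|k_2\|_\infty\lesssim a^{-d/2},\qquad\|k_2\|_1\lesssim_ja^j .
\]
Interpolating, with $j$ large and fixed, gives $\|k_1+k_2\|_r\lesssim a^{-\kappa/r'}$. For longer time lags we use the contraction property. Thus
\[
\|P^n_{t,\tau}\mathcal T_\tau\pi_n\|_r\lesssim\min\{t-\tau,a_b\}^{-\kappa/r'},\qquad0\le\tau<t\le T .
\]
Since $\kappa<r'$, we conclude that $\sup_{t\le T}\|\theta_n(t)\|_r\lesssim1+Ta_b^{-\kappa/r'}$. This proves (ii), with $\theta_n'=0$.

For (iii), let $\varphi_0(x)=\operatorname{sgn}z$ on $(-\frac12,\frac12)^d$. The path $w$ has the law of $\sqrt{2\nu}\,W$. As in \eqref{bad}, there is $t_0\le\bar a$ such that $|w(t)|\le\delta t^\alpha$ on $[0,t_0]$ with probability at least $\frac34$. Lemma \ref{traj} then gives $\pm\E\varphi_0(X^\pm(a))\ge\frac12$ for $0<a\le t_0$. By \eqref{rep} and \eqref{thetan},
\[
\E\langle\theta_n(t),\mathcal T_t\varphi_0\rangle\ge t,\qquad t\le t_0 .
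\]
This completes the proof under \eqref{A}.\qed

\subsection{Proof of Proposition \ref{key} under \eqref{B}}

Now $d\ge3$ and $p=\frac d{d-1}<2$. We write $\eps(a)=1/\log(1/a)$, so that
\begin{equation}\label{eps}
\eps'(a)=\eps(a)^2/a .
\end{equation}
The constant $a_*\in(0,e^{-6})$ below is decreased finitely many times, independently of $n$. We put $a_n=1/n$ and $t_*=a_*/4$, and consider only $n$ with $a_n\le a_*/4$.

\subsubsection{The drift}

Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,\frac18]$ and to $0$ on $[\frac14,\infty)$. For a constant $K>0$ define
\[
A(x)=K\,\frac{yz\,\chi(|x|)}{|x|^2\log(1/|x|)},\qquad A_n=\big(1-\chi(|x|/\sqrt{a_n})\big)A,\qquad u=\rot A,\qquad u_n=\rot A_n .
\]
These are extended periodically to $\R^d$. In the unit cell,
\begin{equation}\label{ubound}
|\nabla^iu_n(x)|\lesssim\frac{K\,\mathbf 1_{\{|x|\le1/4\}}}{|x|^{1+i}\log(1/|x|)},\qquad i=0,1 .
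\end{equation}
Since $d>2$, dominated convergence gives $u_n\to u$ in $L^d\cap W^{1,d/2}$.

The field $u_n$ commutes with the coordinate reflections and with permutations of the coordinates of $y$, and $\nabla u_n$ is trace-free. Hence
\begin{equation}\label{diag}
(g_a*\nabla u_n)(0)=\lambda_n(a)\operatorname{diag}\Big(\frac{-1}{d-1},\dots,\frac{-1}{d-1},1\Big),
\end{equation}
where two integrations by parts give
\[
\lambda_n(a)=\int_{\R^d}\frac{z\,y\cdot A_n(x)}{4a^2}\,g_a(x)\,dx .
\]
Let $a_n\le a\le a_*$. The integrand is non-negative in the unit cell. The shell $\sqrt a\le|x|\le2\sqrt a$ contributes at least $c_dK\eps(a)/a$, and the other cells contribute $O(K)$. We fix $K=6/c_d$. For $a_*$ small,
\begin{equation}\label{lambda}
\lambda_n(a)\ge3\eps(a)/a,\qquad a_n\le a\le a_* .
\end{equation}

In the rest of this subsection, $(\cdot,\cdot)$ and $\|\cdot\|$ denote the inner product and norm of $L^2(\R^d,g\,d\xi)$, where $g=g_1$. Let $a\le a_*$, let $x_0\in\R^d$, and put $V(\xi)=\sqrt a\,u_n(\sqrt a\,\xi+x_0)$. We claim that, uniformly in $x_0$,
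\begin{equation}\label{Hardy}
\|Vf\|\lesssim\eps(a)\,(\|f\|+\|\nabla f\|).
\end{equation}
Distinguish in \eqref{ubound} the cases $|x|\le\sqrt a$ and $|x|>\sqrt a$. This gives $|V|\lesssim\eps(a)(1+\operatorname{dist}(\xi,\mathcal L)^{-1})$, where $\mathcal L=(\mathbb Z^d-x_0)/\sqrt a$ has spacing at least $1$. Hardy's inequality, localized at each point of $\mathcal L$, yields $\|Vf\|\lesssim\eps(a)\|f\sqrt g\|_{H^1(\R^d)}$. An integration by parts gives
\[
\int|\nabla(f\sqrt g)|^2\,d\xi=\|\nabla f\|^2+\frac d4\|f\|^2-\frac1{16}\|\,|\xi|f\|^2 ,
\]
and \eqref{Hardy} follows. Taking $f=1$ and placing the derivatives on $g_a$, we also get
\begin{equation}\label{conv}
\|g_a*\nabla^iu_n\|_{L^\infty}\lesssim\eps(a)\,a^{-(1+i)/2},\qquad i=1,2 .
\end{equation}

\subsubsection{Evolution of a dipole}

We use self-similar variables and a Hermite decomposition, a standard device (see, e.g., \cite{GW02}).

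\begin{lemma}\label{dipole}
Let $\eta\in[1,\frac32]$, and let $\ell$ be any continuous path in $\R^d$. Let $\Gamma$ solve
\[
\partial_t\Gamma+\dv\big(u_n(\cdot+\ell(t))\,\Gamma\big)=\eta\Delta\Gamma\quad\text{on }\R^d,\qquad\Gamma(0)=-\partial_zg_{a_n}.
\]
Put $a=a_n+\eta t$ and $M(t)=\int x\,\Gamma(t,x)\,dx$. Then $M(0)=e_d$, and for $t\le t_*$ we have $M(t)\ne0$ and
\begin{equation}\label{ODE}
M'=\mathcal AM+E,\qquad\mathcal A(t)=(g_a*\nabla u_n)(\ell(t)),\qquad|E|\lesssim\frac{\eps(a)^2}a|M| .
\end{equation}
Moreover, the periodization $\Gamma^{\rm per}$ of $\Gamma$ satisfies, for $1\le r\le2$,
\begin{equation}\label{size}
\|\Gamma^{\rm per}(t)\|_r\lesssim a^{-\frac12-\frac d{2r'}}|M(t)|,\qquad\text{and}\qquad\int_{\R^d}|x|^3|\Gamma|\,dx\lesssim a\,|M(t)| .
\end{equation}
The constants do not depend on $\ell$.
\end{lemma}

\begin{proof}
Write $\Gamma(t,x)=a^{-(d+1)/2}g(\xi)f(s,\xi)$, where $\xi=x/\sqrt a$ and $s=\log a$. With $V=\eta^{-1}\sqrt a\,u_n(\sqrt a\,\xi+\ell(t))$, the equation becomes
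\begin{equation}\label{var}
(\partial_sf,\varphi)=-(\nabla f,\nabla\varphi)+\tfrac12(f,\varphi)+(Vf,\nabla\varphi),\qquad f|_{s=\log a_n}=\xi_d/2 .
\end{equation}
For fixed $n$ the field $V$ is bounded. So \eqref{var} has a unique variational solution in $L^2(g\,d\xi)$, which justifies the computations below.

Taking $\varphi=1$ gives $(f,1)=0$. Also $M=(f,\xi)$. Thus $f=\frac12\xi\cdot M+h$, where $h$ is orthogonal to all affine functions and vanishes initially. The Ornstein--Uhlenbeck form $\|\nabla\cdot\|^2$ has eigenvalues $0,\frac12,1,\dots$, the first two eigenspaces being spanned by the affine functions. Hence $\|h\|\le\|\nabla h\|$.

Taking $\varphi=\xi_i$ in \eqref{var}, and using $\xi g/2=-\nabla g$, we find
\begin{equation}\label{Meq}
\frac{dM}{ds}=\int Vfg\,d\xi=\Big(\int g\,\nabla V\,d\xi\Big)M+\int Vhg\,d\xi=\frac a\eta\,\mathcal AM+O(\eps\|h\|),
\end{equation}
where $\eps=\eps(a)$. Taking $\varphi=h$, and using \eqref{Hardy}, we find for $a_*$ small that
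\[
\frac d{ds}\|h\|^2\le-\|\nabla h\|^2+C\eps\,(|M|+\|\nabla h\|)\,\|\nabla h\|\le-\frac12\|h\|^2+C\eps^2|M|^2 .
\]

Let $Q=\|h\|^2/|M|^2$, which vanishes initially. As long as $Q\le1$, \eqref{conv} and \eqref{Meq} give $|dM/ds|\lesssim\eps|M|$. In particular $M$ does not vanish, and $dQ/ds\le-\frac14Q+C\eps^2$. Since $\eps$ increases with $s$, we get $Q\le4C\eps^2<1$. By continuity this bound holds for all $t\le t_*$. Hence $\|h\|\lesssim\eps|M|$, and \eqref{Meq} gives \eqref{ODE}.

We also have $\|f\|\lesssim|M|$. The second bound in \eqref{size} follows by the Cauchy--Schwarz inequality. For the first, H\"older's inequality gives
\[
\|gf\|_{L^r(J)}\le\|f\|\,\|\sqrt g\|_{L^{2r/(2-r)}(J)}
\]
on each cube $J$ of a grid of side $a^{-1/2}\ge1$. The sum over $J$ of the last factor is bounded uniformly in $a$. Scaling back gives the claim.
\end{proof}

\subsubsection{Averaging over the noise}

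For $\tau\ge0$, let $\Gamma_\tau$ and $M_\tau$ be given by Lemma \ref{dipole} with $\eta=1$ and $\ell(t)=b(\tau+t)-b(\tau)$. Put
\[
L_n(t)=\int_0^t\lambda_n(a_n+\nu s)\,ds .
\]

\begin{lemma}\label{average}
There is $C$ such that, for all $\tau\ge0$, $t\le t_*$ and $j\ge1$,
\[
\|M_\tau(t)\|_{L^j(\Omega)}\le C\exp\big(L_n(t)+Cj\,\eps(a_n+t)\big).
\]
\end{lemma}

\begin{proof}
Write $M=M_\tau$, $a(t)=a_n+t$ and $\eps_t=\eps(a(t))$. The mean $\bar{\mathcal A}(t)=\E\mathcal A(t)$ equals $(g_{a_n+\nu t}*\nabla u_n)(0)$. By \eqref{diag}, it is symmetric with largest eigenvalue $\lambda_n(a_n+\nu t)$.

Let $S(t)=\int_0^t(\mathcal A-\bar{\mathcal A})\,ds$ and $\hat M=M/|M|$. By \eqref{ODE} and \eqref{conv},
\[
(\log|M|)'\le L_n'+\hat M\cdot S'\hat M+C\eps_t^2/a(t),\qquad|\hat M'|\lesssim\eps_t/a(t).
\]
We integrate in time, integrate the middle term by parts, and use \eqref{eps}. This gives
\begin{equation}\label{logM}
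\log|M(t)|\le L_n(t)+C+CZ(t),\qquad Z(t)=|S(t)|+\int_0^t|S(s)|\frac{\eps_s}{a(s)}\,ds .
\end{equation}
If $b=0$, then $S=0$ and we are done.

Let $b=B$. For fixed $s$, the process $\sigma\mapsto(g_{a(s)+(s-\sigma)/2}*\nabla u_n)(\ell(\sigma))$ is a martingale on $[0,s]$, running from $\bar{\mathcal A}(s)$ to $\mathcal A(s)$. It\^o's formula and the stochastic Fubini theorem give
\[
S(t)=\int_0^tH(t,\sigma)\,d\ell(\sigma),\qquad H(t,\sigma)=\int_\sigma^t(g_{a(s)+(s-\sigma)/2}*\nabla^2u_n)(\ell(\sigma))\,ds .
\]
The function $\eps(a)a^{-1/4}$ is decreasing on $(0,a_*]$. Hence \eqref{conv} yields
\[
|H(t,\sigma)|\lesssim\int_\sigma^t\eps_s\,a(s)^{-3/2}\,ds\lesssim\eps_\sigma\,a(\sigma)^{-1/2}.
\]
By \eqref{eps}, $\int_0^t|H(t,\sigma)|^2\,d\sigma\lesssim\eps_t$ almost surely. The exponential martingale inequality therefore gives $\|S(t)\|_{L^j(\Omega)}\le C\sqrt{j\eps_t}$, with $C$ independent of $j$.

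Since $\int_0^t\eps_s^{3/2}a(s)^{-1}\,ds\le2\eps_t^{1/2}$, Minkowski's inequality gives $\|Z(t)\|_{L^j(\Omega)}\le C\sqrt{j\eps_t}$ for all $j\geq1$. Thus $Z(t)$ is sub-Gaussian: $\E e^{\vartheta Z(t)}\le2e^{C\vartheta^2\eps_t}$ for $\vartheta\ge0$. Together with \eqref{logM}, this proves the lemma.
\end{proof}

\subsubsection{Estimates on $\theta_n$}

Put $c_n=e^{-L_n(t_*)}$ and $\pi_n=-c_n(\partial_zg_{a_n})^{\rm per}$. By \eqref{lambda} and \eqref{eps}, and since $3/\nu\ge2$,
\[
L_n(t_*)-L_n(t)\ge2\log\frac{\eps(a_n+\nu t_*)}{\eps(a_n+\nu t)} .
\]
On the other hand, $\lambda_n(a)\lesssim1/a$ by \eqref{conv}. Hence, for some $C$,
\begin{equation}\label{norm}
(t/t_*)^C\le c_ne^{L_n(t)}\lesssim\eps(a_n+t)^2,\qquad0\le t\le t_* .
\end{equation}
In particular $c_n\lesssim\eps(a_n)^2\to0$, and (i) holds with $\delta_n=c_n$.

To prove (ii), note that $P^n_{\tau+s,\tau}\mathcal T_\tau\pi_n=c_n\mathcal T_\tau\Gamma^{\rm per}_\tau(s)$. We split \eqref{thetan} according to the time lag $s=t-\tau$. For $k\ge1$, let $\theta_{n,k}$ be the contribution of
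\[
I_k=\{s\in[0,t_*]:\ e^{-k-1}<a_n+s\le e^{-k}\},
\]
and let $\theta_{n,0}$ be the contribution of $s>t_*$.

Suppose $I_k\neq\emptyset$, and put $m_k(\tau)=c_n|M_\tau(\inf I_k)|$. By \eqref{ODE} and \eqref{conv}, $c_n|M_\tau(s)|\lesssim m_k(\tau)$ for $s\in I_k$. By Lemma \ref{average} and \eqref{norm},
\[
\|m_k(\tau)\|_{L^l(\Omega)}\le Ck^{-2}e^{Cl/k}\qquad\text{for all }l\ge1 .
\]
We use \eqref{size} with $r=p$, for which $\frac12+\frac d{2p'}=1$, and then H\"older's inequality with $|I_k|\le e^{-k}$. For $t\le T$ this gives
\[
\|\theta_{n,k}(t)\|_p\le Ce^k\int_{I_k\cap[0,t]}m_k(t-s)\,ds\le C\Big(e^k\int_0^Tm_k(\tau)^l\,d\tau\Big)^{1/l}.
\]
The right side does not depend on $t$. Choosing $l=\max\{j,k\}$, we obtain
\[
\Big\|\sup_{t\le T}\|\theta_{n,k}(t)\|_p\Big\|_{L^j(\Omega)}\le C(e^kT)^{1/l}k^{-2}e^{Cl/k}\lesssim_{j,T}k^{-2}.
\]
The same argument with $r=2$ bounds $\theta_{n,k}$ in $L^j(\Omega;L^\infty(0,T;L^2))$ by a constant depending only on $k,j,T$. By the contraction property and \eqref{size},
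\[
\sup_{t\le T}\|\theta_{n,0}(t)\|_2\lesssim\int_0^Tc_n|M_\tau(t_*)|\,d\tau ,
\]
and this is bounded in $L^j(\Omega)$ by Lemma \ref{average}. Thus $(\theta_n)$ is admissible, with $r=2$, $\theta_n'=\sum_{k>k_0}\theta_{n,k}$, and $k_0$ large.

For (iii), let $\varphi_0(x)=\sin(2\pi z)$ and $t_0=t_*$. Let $\bar\Gamma$ and $\bar M$ be given by Lemma \ref{dipole} with $\eta=\nu$ and $\ell=0$. The path $w$ in \eqref{SDE} has the law of $\sqrt{2\nu}\,W$, so taking expectations in \eqref{rep} gives
\[
\E\langle\theta_n(t),\mathcal T_t\varphi_0\rangle=c_n\int_0^t\int_{\R^d}\bar\Gamma(s,x)\varphi_0(x)\,dx\,ds .
\]
By symmetry, $\bar\Gamma$ is even in each coordinate of $y$. Hence $\bar M=\bar M_de_d$ with $\bar M_d>0$. By \eqref{ODE}, \eqref{diag} and \eqref{eps}, $\bar M_d(s)\gtrsim e^{L_n(s)}$. Since $|\varphi_0(x)-2\pi z|\lesssim|x|^3$, \eqref{size} gives
\[
\int_{\R^d}\bar\Gamma\varphi_0\,dx\ge(2\pi-Ca_*)\bar M_d\ge\bar M_d
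\]
for $a_*$ small. By \eqref{norm},
\[
\E\langle\theta_n(t),\mathcal T_t\varphi_0\rangle\gtrsim\int_0^t(s/t_*)^C\,ds,\qquad t\le t_* .
\]
This proves (iii), and completes the proof of Proposition \ref{key}.\qed

\section{Proof of Theorem \ref{T2}}\label{S5}

Fix $\omega$. Translations act continuously on $L^q\cap W^{1,\tilde p}$, so the drift $v$ in \eqref{P} belongs to $C([0,T];L^q\cap W^{1,\tilde p})$. By Section \ref{S3}, it suffices to show that a weak solution $\theta\in C([0,T];L^p)$ of \eqref{P} with zero datum vanishes.

We use the maximal regularity estimate for the heat equation,
\begin{equation}\label{maxreg}
\|\nabla\mathcal DF\|_{L^s_{t,x}}\le C_s\|F\|_{L^s_{t,x}},\qquad1<s<\infty .
\end{equation}
Case (a) below is the argument of DiPerna and Lions. Cases (c) and (d) follow the uniqueness proofs of Monniaux \cite{Mo99} and Meyer \cite{Me97} for the Navier--Stokes equations.

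\begin{proposition}\label{cases}
We have $\theta=0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\tilde p\ge p'$;
\item[(b)] $q\ge2p'$;
\item[(c)] $v\in C_tL^d_x$ and $p'<d$;
\item[(d)] $v\in C_tL^{d,1}_x$, where $L^{d,1}$ is the Lorentz space.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T2} assuming Proposition \ref{cases}]
By (a) and (b) we may assume that $\max\{q,2\tilde p\}<2p'$. Since \eqref{A} fails, $\max\{q,2\tilde p\}\ge d$. By Sobolev embedding, $v\in C_tL^d_x$. If $p'<d$, then (c) applies.

Let $p'\ge d$, so that $q\ge d$. If $q>d$ or $\tilde p>d/2$, then $v\in C_tL^{q_1}_x\subset C_tL^{d,1}_x$ for some $q_1>d$, and (d) applies. Otherwise $p'=q=d$ and $\tilde p\le d/2$. Since \eqref{B} fails, $d=2$. Then (d) applies because $W^{1,1}(\T^2)\subset L^{2,1}(\T^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cases}]
(a) The spatial mollification $\theta_\delta$ solves
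\[
\partial_t\theta_\delta+v\cdot\nabla\theta_\delta-\Delta\theta_\delta=R_\delta .
\]
Since $\nabla v\in L^1_tL^{p'}_x$ and $\theta\in L^\infty_tL^p_x$, the commutator lemma \cite[Lemma II.1]{DL89} gives $R_\delta\to0$ in $L^1_{t,x}$. Hence $\|\theta_\delta(t)\|_1\le\|R_\delta\|_{L^1_{t,x}}\to0$.

(b) Let $v_\delta$ be smooth and divergence-free with $v_\delta\to v$ in $L^{2p'}_{t,x}$. Given a smooth $\psi$, solve
\[
-\partial_t\phi_\delta-\dv(v_\delta\phi_\delta)-\Delta\phi_\delta=\psi,\qquad\phi_\delta(T)=0 .
\]
The maximum principle gives $|\phi_\delta|\le T\|\psi\|_{L^\infty}$. So $v_\delta\phi_\delta$ is bounded in $L^{2p'}_{t,x}$, and by \eqref{maxreg} so is $\nabla\phi_\delta$. Testing \eqref{P} with $\phi_\delta$, and using $\frac1p+\frac1{2p'}+\frac1{2p'}=1$, we get
\[
\iint\theta\psi\,dx\,dt=\iint\theta\,(v-v_\delta)\cdot\nabla\phi_\delta\,dx\,dt\longrightarrow0 .
\]

(c) We have $\theta=-\mathcal D(v\theta)$. By mollification, write $v=v_1+v_2$, where $v_1$ is as small as we wish in $C_tL^d_x$ and $v_2$ is bounded. Define $s$ by $\frac1s=\frac1p+\frac1d$. Then $1<s<d$. Since $\mathcal DF$ has zero mean, \eqref{maxreg} and the Sobolev inequality give $\|\mathcal DF\|_{L^s_tL^p_x}\lesssim\|F\|_{L^s_{t,x}}$. On an interval $[0,T_1]$ we therefore have
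\[
\|\theta\|_{L^s_tL^p_x}\le C\big(\|v_1\|_{C_tL^d_x}+T_1^{1/2}\|v_2\|_{L^\infty_{t,x}}\big)\|\theta\|_{L^s_tL^p_x}.
\]
Choosing first $v_1$ and then $T_1$ small gives $\theta=0$ on $[0,T_1]$. We iterate with the same $T_1$.

(d) Let $t\le1$ and $\|F\|_{L^\infty_tL^1_x}\le1$. For $R>0$, split the integral defining $\mathcal DF(t)$ at $t-s=R^2$. The part with $t-s\le R^2$ has $L^1$ norm at most $CR$. The other part has $L^\infty$ norm at most $CR^{1-d}$. Thus $|\{|\mathcal DF(t)|>2CR^{1-d}\}|\le R^d$ for every $R$, which means that
\[
\|\mathcal DF\|_{L^\infty_tL^{d',\infty}_x}\lesssim\|F\|_{L^\infty_tL^1_x}.
\]
Since $v\theta\in L^\infty_tL^1_x$, the norm of $\theta$ in $L^\infty_tL^{d',\infty}_x$ is finite. Write $v=v_1+v_2$ with $v_1$ small in $C_tL^{d,1}_x$ and $v_2$ bounded. H\"older's inequality in Lorentz spaces gives, on $[0,T_1]$,
\[
\|\theta\|_{L^\infty_tL^{d',\infty}_x}\le C\big(\|v_1\|_{C_tL^{d,1}_x}+T_1^{1/2}\|v_2\|_{L^\infty_{t,x}}\big)\|\theta\|_{L^\infty_tL^{d',\infty}_x}.
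\]
We conclude as in (c).
\end{proof}

\section{Appendix A}

\subsection{Proof of Lemma \ref{exist}}

Let $\theta_n$ solve \eqref{forced} with $v_n$ in place of $v$. By Lemma \ref{compact}, it suffices to show that $(\theta_n)$ is admissible. Fix $r>\max\{p,2\}$, and treat the datum and the forcing separately.

Write $\theta^{\rm in}$ as a function that is small in $L^p$ plus a bounded function. Likewise, write $f$ as a function that is small in $L^1_tL^p_x$ plus one in $L^1_tL^r_x$. Since $P^n_{t,\tau}$ is a contraction on $L^p$ and on $L^r$, this gives the required splitting of their contributions.

Let $\vartheta_n$ be the contribution of the additive noise. We apply It\^o's formula for the $L^r$ norm \cite{K10}. The transport term vanishes and the diffusion term is non-positive, so
\[
\|\vartheta_n(t)\|_r^r\le C\int_0^t\|\vartheta_n\|_r^{r-2}\,ds+\mathcal M_t,\qquad d\langle\mathcal M\rangle_t\le C\|\vartheta_n\|_r^{2r-2}\,dt .
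\]
Here $\mathcal M$ is a continuous local martingale, and $C$ depends only on $r$ and $\sum_i\|f_i\|_{L^\infty}^2$. The Burkholder--Davis--Gundy and Young inequalities, after localization, bound every moment of $\sup_{t\le T}\|\vartheta_n(t)\|_r$ uniformly in $n$.\qed

\subsection{Proof of Corollary \ref{C2}}

Assume \eqref{A} or \eqref{B}, take $b=0$, and extend $f$ by zero. Let $\theta^0$ be given by Lemma \ref{exist} with datum $\rho^{\rm in}$ and $Y=\int_0^tf\,ds$. Let $\theta^*$ be the deterministic solution from the proof of Theorem \ref{T1}. By \eqref{nontriv}, the solutions $\theta^0+c\theta^*$, $c\in\R$, are distinct on $[0,T]$.

For the other exponents, the difference of two solutions solves \eqref{P} with zero datum. It vanishes by Section \ref{S5}.\qed

\end{document}
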